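\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcounter{disc}
\newcommand{\discussion}[1]{\par\medskip\stepcounter{disc}\noindent\textbf{D.\arabic{disc} -- #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{Which Gaussian Measures Admit a Set\\ of Uniformly Zero Density?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Preiss asked whether a set of positive Gaussian measure in a Hilbert space can occupy a uniformly vanishing fraction of all small balls. Preiss, Riss and Ti\v{s}er found measures for which it can. We decide the question for every nondegenerate Gaussian measure, by a series test on the covariance eigenvalues $\lambda_k$. A second test decides whether the ball averages of an integrable function can tend to infinity uniformly in the centre. It also decides whether a measure that dominates the Gaussian one on small balls must dominate it on all sets. For $\lambda_k\asymp k^{-s}$, such a set exists exactly when $s<3/2$, and such a function exactly when $s<2$. Wiener measure on $L^2[0,1]$ admits neither. Both tests come from the tail factor in the factorization of the small--ball probability.
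\end{abstract}

\section*{Introduction}

In finite dimension, the masses of small balls reveal where a measure lives: almost every point of a set is a density point, and an integrable function is the limit of its averages. In infinite dimension this can fail even for a Gaussian measure $\gamma$ on a separable Hilbert space $H$. Write
\[
\varphi(x,r)=\gamma(B(x,r)),\qquad \av_{x,r}f=\frac1{\varphi(x,r)}\int_{B(x,r)}f\,d\gamma
\]
for the small--ball probability and the ball average, and let $\lambda_1\ge\lambda_2\ge\dots$ be the covariance eigenvalues.

The almost everywhere theory began with the counterexample of \citet{P81} and with positive results for rapidly decreasing spectra \citep{PT82,T88}. Recently \citet{W26} proved that the density theorem holds if and only if $\sup_d\lambda_d^{-1}\sum_{k>d}\lambda_k<\infty$. It thus fails for every polynomial spectrum.

Some measures fail in a much stronger way, in which no choice of centres helps. \citet{P82} constructed $\gamma$ and $f\in L^1(\gamma)$ with
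\begin{equation}\label{eq:blow}
\lim_{r\to0}\ \inf_{x\in H}\av_{x,r}f=\infty .
\end{equation}
He later asked \citep[Section 2.4]{P03} whether a set $M$ of positive measure can satisfy
\begin{equation}\label{eq:zero}
\lim_{r\to0}\ \sup_{x\in H}\frac{\gamma(M\cap B(x,r))}{\varphi(x,r)}=0 .
\end{equation}
\citet{PRT} showed that it can, for suitable slowly decreasing spectra. To our knowledge, the power laws $k^{-s}$ reached by their method are those with $1<s<6/5$, no characterization of either phenomenon is available, and both are undecided for Wiener measure.

This work characterizes both. The starting point is the factorization of \citet{BG}, who separate the first $d$ principal components from the others and write $\varphi$ asymptotically as a $d$--dimensional density, times the volume $V_d(r)$ of a $d$--dimensional ball, times a correction due to the tail. The weight that produces their correction also appears when one integrates over the centre instead of the random point:
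\begin{equation}\label{eq:key}
\int_{\mathbb R^d}\mathbf 1_{B(x,r)}(y)\,dx=V_d(r)\Big(1-\frac{S_d(y)}{r^2}\Big)_+^{d/2},\qquad S_d(y)=\sum_{k>d}y_k^2 .
\end{equation}
Hence $\gamma$ can be rebuilt from small balls whenever this weight is nearly constant. Its logarithm is roughly $-dS_d/(2r^2)$. The variance of $dS_d$ is of order $d^2\sum_{k>d}\lambda_k^2$, and this quantity turns out to govern \eqref{eq:zero}. Its mean $d\sum_{k>d}\lambda_k$, which \citet[Proposition 2]{BG} require to vanish, governs \eqref{eq:blow}. The exact criteria are series tests because many values of $d$ can be used together.

Section~\ref{sec:pre} fixes the notation and the two conditions. Section~\ref{sec:approx} compares small--ball probabilities under a change of covariance. The characterizations are stated in Sections~\ref{sec:sets} and~\ref{sec:L1} and applied to classical processes in Section~\ref{sec:ex}. The proofs, which are self-contained, are in Section~\ref{sec:proofs}.

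\section{Preliminaries}\label{sec:pre}

Let $H$ be infinite dimensional and $\gamma$ nondegenerate. After a translation, the Karhunen--Lo\`eve basis identifies $H$ with $\ell^2$ and $\gamma$ with $\bigotimes_kN(0,\lambda_k)$. The $\lambda_k$ are positive, nonincreasing and summable, so $k\lambda_k\to0$. We identify $\mathbb R^d$ with the span of the first $d$ basis vectors. Balls are closed. Put
\[
\tau_p(d)=\sum_{k>d}\lambda_k^p,\qquad \alpha_j=4^j\tau_2(2^j),\qquad \kappa_j=2^j\tau_1(2^j),\qquad
\kappa_m^*=\min_{2^m\le j\le2^{m+1}}\kappa_j .
\]
The two spectral conditions are the following.
\begin{itemize}
\item[\textbf{(A-1)}] For some $C>0$, \ $\sum_{j\ge1}\exp(-C\alpha_j)<\infty$.
\item[\textbf{(A-2)}] For some $C>0$, \ $\sum_{m\ge1}\exp(-C\kappa_m^*)<\infty$.
\end{itemize}
Both ask for slow decay, and both depend only on the order of magnitude of $\lambda_k$. The first has one term for each doubling of the dimension, the second one term for each squaring.

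\section{Approximation results uniform in the centre}\label{sec:approx}

For $x\in H$ and $r^2<\sum_k\lambda_k$, let $t=t(x,r)$ be the unique positive solution of
\[
r^2=\sum_k\Big(\frac{\lambda_k}{1+t\lambda_k}+\frac{x_k^2}{(1+t\lambda_k)^2}\Big).
\]
Since $t\ge r^{-2}-\lambda_1^{-1}$, we have $t\to\infty$ uniformly in $x$ as $r\to0$. Define
\[
a_k=\frac{t\lambda_k}{1+t\lambda_k},\qquad b_k=\frac{tx_k^2}{(1+t\lambda_k)^2},\qquad
\sigma^2=\sum_k\Big(\frac{a_k^2}2+a_kb_k\Big),
\]
so that $\sum_k(a_k+b_k)=tr^2$.

Call a sequence $\Delta$ \emph{admissible} if it has finite support and $|\Delta_k|\le\lambda_k/2$. The measure $\gamma_\Delta=\bigotimes_kN(0,\lambda_k+\Delta_k)$ then has a continuous positive density with respect to $\gamma$. Let $\psi_\Delta$ be the continuous probability density of $Q(y)=\|y-x\|^2$ under $\gamma_\Delta$. With $e_k=t\Delta_k(1-a_k)\in[-\frac12,\frac12]$, set
\begin{equation}\label{eq:DV}
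D=\frac12\sum_k\Big(\frac{t\Delta_kb_k}{1+e_k}-\log(1+e_k)\Big),\qquad
V=\sum_k\Big(\frac{(1-a_k)e_k}{1+e_k}+\frac{b_k}{(1+e_k)^2}-b_k\Big).
\end{equation}

\begin{proposition}\label{prop:approx}
As $r\to0$, uniformly in $x\in H$, $\rho>0$ and admissible $\Delta$, each of the ratios $\gamma_\Delta(Q\le\rho)/\varphi(x,r)$ and $2\psi_\Delta(\rho)/(t\varphi(x,r))$ equals
\[
\frac{\sigma}{\sigma'}\,\exp\Big\{D+\frac{t(\rho-r^2)}2\Big\}
\Big(\exp\Big\{-\frac{(t(\rho-r^2)-V)^2}{8\sigma'^2}\Big\}+o(1)\Big),
\]
where $\sigma'=\sigma'(x,r,\Delta)\in[\sigma/3,3\sigma]$.
\end{proposition}

The proof is the classical exponential tilting argument for small deviations (see \citealp{S74,L97}). What we need from it is the uniformity. The formula shows that adding variance to many more than $tr^2$ tail coordinates lowers the mass of the ball, whatever its centre.

\section{Sets of uniformly zero density}\label{sec:sets}

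\begin{theorem}\label{thm:sets}
The following are equivalent.
\begin{itemize}
\item[(i)] Condition \textnormal{(A-1)} holds.
\item[(ii)] For every $\varepsilon>0$, some compact set $M$ with $\gamma(M)>1-\varepsilon$ satisfies \eqref{eq:zero}.
\item[(iii)] Some Borel set $M$ with $\gamma(M)>0$ satisfies \eqref{eq:zero}.
\item[(iv)] Some nonnegative $f\in\bigcap_{p<\infty}L^p(\gamma)$ satisfies \eqref{eq:blow}.
\item[(v)] For some $p>1$ and $r_0>0$, there is $f\in L^p(\gamma)$ with $\gamma(f<0)>0$ whose integral over every ball of radius at most $r_0$ is nonnegative.
\end{itemize}
\end{theorem}

There is no intermediate behaviour. If (A-1) fails, every set of positive measure has relative measure arbitrarily close to $1$ in some arbitrarily small balls: otherwise $1-\varepsilon-\mathbf 1_M$ would satisfy (v).

\discussion{Identifying a law from its small--ball asymptotics.} Let $f\in L^p(\gamma)$, $p>1$, be a probability density with $\av_{x,r}f\to1$ uniformly in $x$. If (A-1) fails, then $f=1$ almost everywhere, as one sees by applying the theorem to $\varepsilon\pm(f-1)$. If (A-1) holds, take $\varepsilon<1/2$, $M$ as in (ii), and $M'\subset M$ of measure $\varepsilon$. The averages of $f=\mathbf 1_{H\setminus M}+\varepsilon^{-1}\gamma(M)\mathbf 1_{M'}$ tend to $1$ uniformly, although $f$ vanishes on a set of measure above $1-2\varepsilon$.

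\discussion{The role of uniformity.} Zero density at every point is a much weaker requirement.

\begin{proposition}\label{prop:point}
If $\sup_d\lambda_d/\lambda_{2d}<\infty$, then for every $\varepsilon>0$ there is a compact set $M$ with $\gamma(M)>1-\varepsilon$ such that $\lim_{r\to0}\av_{x,r}\mathbf 1_M=0$ for every $x\in H$.
\end{proposition}

\section{Integrable functions and domination on small balls}\label{sec:L1}

The restriction $p>1$ in Theorem~\ref{thm:sets} is essential: at $p=1$ the threshold moves.

\begin{theorem}\label{thm:L1}
The following are equivalent.
\begin{itemize}
\item[(i)] Condition \textnormal{(A-2)} holds.
\item[(ii)] Some nonnegative $f\in L^1(\gamma)$ satisfies \eqref{eq:blow}.
\item[(iii)] There are $r_0>0$ and a finite Borel measure $\nu$ such that $\nu(B)\ge\gamma(B)$ for every ball $B$ of radius at most $r_0$, but $\nu(E)<\gamma(E)$ for some Borel set $E$.
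\end{itemize}
\end{theorem}

The negation of (iii) is the positivity principle for small balls (see \citealp{C80} for this circle of problems), with $\gamma$ as the dominated measure. No absolute continuity of $\nu$ is assumed.

\discussion{Why the two series use different grids.} To exclude (v) in Theorem~\ref{thm:sets}, the weights in \eqref{eq:key} need only average out in $L^q(\gamma)$, and they decorrelate along dyadic values of $d$. To exclude (iii) here, a mixture of balls must be controlled at every point. This forces a large dimension $d'$ to detect the points at which the weight of a smaller dimension $d$ is too large, which our construction achieves when $d'$ is a power of $d$. Conversely, one test measure with randomly perturbed variances serves all dimensions between $d$ and a fixed power of $d$.

\section{Examples}\label{sec:ex}

If $\lambda_k\asymp k^{-s}$ with $s>1$, then $\alpha_j\asymp2^{(3-2s)j}$ and $\kappa_j\asymp2^{(2-s)j}$. Fractional Brownian motion of index $h$ on $L^2[0,1]$ has $s=1+2h$ \citep{B03}. The Brownian sheet on $L^2([0,1]^N)$ has $\lambda_k\asymp k^{-2}(\log k)^{2N-2}$ \citep{KNN}. The two tests give the following.

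\begin{center}
\begin{tabular}{|l|c|c|}\hline
Spectrum or process & Set satisfying \eqref{eq:zero} & $f\in L^1$ satisfying \eqref{eq:blow}\\ \hline
$k^{-s}$ & iff $s<3/2$ & iff $s<2$\\
$k^{-3/2}(\log\log k)^\beta$ & iff $\beta\ge1/2$ & yes\\
$k^{-2}(\log\log\log k)^\beta$ & no & iff $\beta\ge1$\\
Fractional Brownian motion & iff $h<1/4$ & iff $h<1/2$\\
Brownian motion or bridge & no & no\\
Brownian sheet, $N\ge2$ & no & yes\\ \hline
\end{tabular}
\end{center}

Thus a finite measure on $L^2[0,1]$ that dominates Wiener measure on all small balls dominates it everywhere. This holds even though, by Proposition~\ref{prop:point}, some compact set of nearly full Wiener measure has density zero at every point.

\section{Proofs}\label{sec:proofs}

We prove Proposition~\ref{prop:approx} first, then the existence statements, and then their converses.

\subsection{Proof of Proposition~\ref{prop:approx}}

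Keep $t=t(x,r)$. Let $a_k',b_k',\sigma'$ be defined with $\lambda_k'=\lambda_k+\Delta_k$ in place of $\lambda_k$. Since $1+t\lambda'_k=(1+t\lambda_k)(1+e_k)$,
\[
a_k'=a_k+\frac{(1-a_k)e_k}{1+e_k},\qquad b_k'=\frac{b_k}{(1+e_k)^2}.
\]
Also $a_k/2\le a_k'\le3a_k/2$, whence $\sigma/3\le\sigma'\le3\sigma$. The constant
\[
Z_\Delta=\int e^{-tQ/2}\,d\gamma_\Delta=\prod_k(1+t\lambda_k')^{-1/2}\exp\Big\{-\frac{tx_k^2}{2(1+t\lambda_k')}\Big\}
\]
satisfies $Z_\Delta/Z_0=e^D$. Under the probability $Z_\Delta^{-1}e^{-tQ/2}\gamma_\Delta$, the variable $U=tQ/2$ has the law of $\frac12\sum_k(\sqrt{a_k'}\,\xi_k+\sqrt{b_k'})^2$, with $\xi_k$ independent standard normal variables. Its mean is $(tr^2+V)/2$, its variance is $\sigma'^2$, and
\[
\log\E e^{isU}=\frac12\sum_k\Big(\frac{isb_k'}{1-isa_k'}-\log(1-isa_k')\Big).
\]
As $0\le a_k'\le1$, the power series expansion shows that this differs from $is\,\E U-s^2\sigma'^2/2$ by at most $\sigma'^2|s|^3$ for $|s|\le1/2$.

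Next, $\sum a_k'^2\ge\frac14\sum a_k^2\to\infty$ uniformly as $r\to0$. Once $\sum a_k'^2\ge8$, the inequalities $1+s^2a^2\ge(1+s^2)^{a^2}$ for $0\le a\le1$ and $\log(1+s^2)\ge s^2/(1+s^2)$ give
\[
|\E e^{isU}|\le\frac1{1+s^2}\exp\Big\{-\frac{\sigma'^2s^2}{4(1+s^2)}\Big\}.
\]
So the characteristic function of $(U-\E U)/\sigma'$ tends to $e^{-s^2/2}$ in $L^1(\mathbb R)$, uniformly in $x$ and $\Delta$. By Fourier inversion, the density $p$ of $U$ satisfies
\[
\sqrt{2\pi}\,\sigma'p(u)=\exp\{-(u-\E U)^2/(2\sigma'^2)\}+o(1)
\]
uniformly in $u$ as well. Undoing the tilt,
\[
\frac2t\psi_\Delta(\rho)=Z_\Delta e^{t\rho/2}p(t\rho/2),\qquad
\gamma_\Delta(Q\le\rho)=Z_\Delta e^{t\rho/2}\int_0^\infty e^{-v}p(t\rho/2-v)\,dv .
\]
The shift by $v$ changes the Gaussian term by $O(v/\sigma')$, so both quantities have the same asymptotic form. Taking $\Delta=0$ and $\rho=r^2$ gives $\varphi(x,r)\sim Z_0e^{tr^2/2}/(\sqrt{2\pi}\sigma)$. Division completes the proof.

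\subsection{Existence in Theorem~\ref{thm:sets} and proof of Proposition~\ref{prop:point}}

As in the constructions of \citet{P81} and \citet{PRT}, we remove sets of small measure on which small balls concentrate. Here they are level sets of likelihood ratios.

\begin{lemma}\label{lem:infl}
Let $\Delta\ge0$ be admissible and $\sum_k(\Delta_k/\lambda_k)^2\le g$. The set $E=\{d\gamma_\Delta/d\gamma<e^{-g}\}$ has $\gamma(E)\le e^{-g/2}$. For $r$ below a threshold depending only on $\gamma$, every ball with $D\le-2g$ satisfies
\[
\gamma(B(x,r)\setminus E)\le4e^{-g}\varphi(x,r).
\]
Moreover, if $t\lambda_k\le1$ on the support of $\Delta$, then $D\le\sum_kt\Delta_k(b_k/2-1/8)$.
\end{lemma}

\begin{proof}
With $z_k=\Delta_k/\lambda_k$ we have $\int(d\gamma/d\gamma_\Delta)\,d\gamma=\prod_k(1+z_k)(1+2z_k)^{-1/2}\le e^{g/2}$. Markov's inequality gives the first claim. For the second, $\gamma(B\setminus E)\le e^g\gamma_\Delta(B)\le4e^{g+D}\gamma(B)$ by Proposition~\ref{prop:approx}. The third follows from \eqref{eq:DV} and $\log(1+e_k)\ge e_k/2\ge t\Delta_k/4$.
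\end{proof}

Fix a constant $A\ge1$. The \emph{scale} of a ball is the integer $j$ such that $An/2<t\le An$, where $n=2^j$. It tends to infinity uniformly in $x$ as $r\to0$. For all small $r$ and all $x$,
\begin{equation}\label{eq:scale}
\sum_kb_k\le tr^2\le n/32,\qquad t\lambda_k\le1\quad(k>n).
\end{equation}
We also use the inequality
\begin{equation}\label{eq:trim}
\sum_{k>n}\min(\lambda_k,\theta)^p\ge\min\{n\theta^p,\tau_p(2n)\},
\end{equation}
obtained by distinguishing the cases $\lambda_{2n}\ge\theta$ and $\lambda_{2n}<\theta$.

\medskip
\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:sets}]
For $n=2^j$ put $\theta^2=\tau_2(2n)/n$. Then $(n\theta)^2\le n\lambda_{2n}\tau_1(2n)\to0$. By \eqref{eq:trim} there is a sequence $u$, finitely supported in $\{k>n\}$, with
\[
0\le u_k\le\min(1,\lambda_k^2/\theta^2),\qquad\sum_ku_k=n/2 .
\]
Set
\[
\delta=\frac{An\theta^2}{128},\qquad \Delta=\delta u,\qquad g_j=\frac{A\delta n^2}{128}=2^{-16}A^2\alpha_{j+1}.
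\]
As $\Delta_k/\lambda_k\le\delta/\theta\to0$, the sequence $\Delta$ is admissible for large $j$. Moreover $\sum(\Delta_k/\lambda_k)^2\le\delta^2n/\theta^2=g_j$. Let $E_j$ be the set of Lemma~\ref{lem:infl}. For a small ball of scale $j$, \eqref{eq:scale} gives
\[
D\le t\delta\Big(\frac n{64}-\frac n{16}\Big)\le-\frac{t\delta n}{32}\le-2g_j .
\]
By (A-1) we can choose $A$ so that $\sum_je^{-g_j/2}<\infty$. For $j_0$ large, the complement of $\bigcup_{j\ge j_0}E_j$ contains a compact set $M$ with $\gamma(M)>1-\varepsilon$. Its relative measure in any small ball of scale $j$ is at most $4e^{-g_j}$, which proves \eqref{eq:zero}.
\end{proof}

The implication (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(v) take $\frac12-\mathbf 1_M$. For (ii)$\Rightarrow$(iv) take $f=\sum_i\mathbf 1_{H\setminus M_i}$, where $M_i$ satisfies \eqref{eq:zero} and $\gamma(M_i)>1-2^{-i}$. For (iv)$\Rightarrow$(v) subtract a large constant from $f$.

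\medskip
\begin{proof}[Proof of Proposition~\ref{prop:point}]
Let $\lambda_d\le c\lambda_{2d}$ for all $d$, and put $z=1/(512c^3)$. For $d$ a power of two, apply Lemma~\ref{lem:infl} with $\Delta_k=z\lambda_k\mathbf 1_{\{d<k\le2d\}}$ and $g=z^2d$, and call the resulting set $E_d$. By the strong law of large numbers, the set $\Omega$ of those $x$ with $\sum_{d<k\le2d}x_k^2/\lambda_k\le2d$ for all large $d$ has full measure.

For $x\in\Omega$ and small $r$, take the least power of two $d$ with $t\lambda_d\le1/(16c)$. Then $t\lambda_d>1/(16c^2)$, and $d\to\infty$ as $r\to0$. Since $b_k\le tx_k^2$,
\[
D\le zd\,t\lambda_d\Big(t\lambda_d-\frac1{8c}\Big)\le-2z^2d .
\]
Hence any compact subset of $\Omega\setminus\bigcup_{d\ge d_0}E_d$ has density zero at its own points. Being closed, it has density zero at all other points. For $d_0$ large it can be chosen with measure above $1-\varepsilon$.
\end{proof}

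\subsection{Existence in Theorem~\ref{thm:L1}}

Assume (A-2) with constant $C$, and define scales with $A=\max(1,256C)$. We build two families of probability densities with respect to $\gamma$. They handle the balls of scale $j$ with $\sigma^2\ge n^{1/4}$ and with $\sigma^2<n^{1/4}$ respectively, where $n=2^j$. All error terms are uniform in $x$ as $r\to0$, and may depend on $A$.

\paragraph{Step 1: random signs.}
For $m\ge6$, split the integers of $[2^m,2^{m+1})$ into $64$ intervals of equal length. For such an interval $J$ put $K=K_J=\min(2^m,\kappa_m^*)$. Then $\sum_Je^{-CK_J}<\infty$.

For $l\in J$, the sequence $c^{(l)}_k=\frac12\min(\lambda_k,K4^{-l})\mathbf 1_{\{k>2^l\}}$ has sum at least $K2^{-l}/4$, by \eqref{eq:trim} and $K\le\kappa_{l+1}$. Going downwards through $J$, choose finitely supported sequences with
\[
0\le\Delta^{(l)}\le\Big(c^{(l)}-\sum_{l'\in J,\ l'>l}\Delta^{(l')}\Big)_+,\qquad\sum_k\Delta^{(l)}_k=K2^{-l}/8 .
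\]
This is possible because the sequences already chosen have total sum strictly below $K2^{-l}/8$. By construction $\sum_l\Delta^{(l)}_k\le\lambda_k/2$. So $\Delta=\sum_{l\in J}\epsilon_l\Delta^{(l)}$ is admissible for all signs $\epsilon_l=\pm1$. Let $f_J$ be the average of $d\gamma_\Delta/d\gamma$ over all choices of signs.

Consider a small ball of scale $j\in J$ with $\sigma^2\ge n^{1/4}$. Let $i=\min J$ and $\Gamma=K4^{j-i}$. Since $j-i\le j/64$ and $K\le j$, we have $\Gamma\le n^{1/32}\log_2n$. Also
\[
\sum_kt|\Delta_k|=O(\Gamma),\qquad\max_kt|\Delta_k|=O(\Gamma/n).
\]
From \eqref{eq:DV} and \eqref{eq:scale} we get $V=O(\Gamma)=o(\sigma)$ and
\[
D=\sum_{l\in J}\epsilon_l\beta_l+O(\Gamma^2/n),\qquad
\beta_l=\frac t2\sum_k\Delta^{(l)}_k\big(b_k-(1-a_k)\big).
\]
For $l=j$, \eqref{eq:scale} gives
\[
\beta_j\le\frac t2\Big(\frac K{32n}-\frac K{16n}\Big)\le-\frac{AK}{128}.
\]
Apply Proposition~\ref{prop:approx} with $\rho=r^2$ and average over the signs:
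\begin{equation}\label{eq:smooth}
\av_{x,r}f_J\ge\frac14\prod_{l\in J}\cosh\beta_l\ge\frac18e^{AK_J/128}.
\end{equation}

\paragraph{Step 2: contracting the tail.}
Condition (A-2) implies $\kappa_j\to\infty$, hence $d\tau_1(d)\to\infty$. For large $j$ we can therefore choose a finite set $I\subset\{k>\lceil n^{1/3}\rceil\}$ with $\sum_{k\in I}\lambda_k\ge n^{-1/3}$. Put $z=n^{-1/3}$, $\Delta_k=-z\lambda_k\mathbf 1_I(k)$ and $\tilde f_j=d\gamma_\Delta/d\gamma$.

We first check that $\psi_\Delta$ is nondecreasing on $(-\infty,\lambda_3]$. Let $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ and $\bar x=(x_1,x_2,x_3)$. At $q>0$, the density of $\sum_{k\le3}(y_k-x_k)^2$ is proportional to
\[
\int_{\mathbb S^2}\sqrt q\,e^{-q\langle\omega,\Lambda^{-1}\omega\rangle/2}\cosh\big(\sqrt q\,\langle\omega,\Lambda^{-1}\bar x\rangle\big)\,d\omega .
\]
The integrand increases for $q\le\lambda_3$. Adding the independent nonnegative contribution of the other coordinates preserves monotonicity on $(-\infty,\lambda_3]$.

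Now consider a small ball of scale $j$ with $\sigma^2<n^{1/4}$. Then $t\lambda_k\le1$ on $I$, since otherwise $\sigma^2\ge n^{1/3}/8$. Thus $t\lambda_k\le2a_k$ and $e_k=-za_k$ on $I$. With $v=z\sum_{k\in I}a_k$, formula \eqref{eq:DV} yields
\[
D=v/2+O(z\sigma^2),\qquad V=-v+O(z\sigma^2).
\]
Here $z\sigma^2\to0$ and $An^{1/3}/4\le v<tr^2$. Proposition~\ref{prop:approx} at $\rho=r^2-v/t$ gives $\psi_\Delta(\rho)\ge t\varphi(x,r)/8$. Integrating the nondecreasing function $\psi_\Delta$ over $[\rho,r^2]$, we obtain
\begin{equation}\label{eq:rough}
\av_{x,r}\tilde f_j\ge v/8\ge2^{j/3}/32 .
\end{equation}

\paragraph{Step 3: conclusion.}
For $j_0$ large, the function
\[
f=\sum_Je^{-AK_J/256}f_J+\sum_{j\ge j_0}2^{-j/6}\tilde f_j
\]
is integrable. By \eqref{eq:smooth} and \eqref{eq:rough}, its average over a small ball of scale $j\in J$ is at least $\min\{e^{AK_J/256}/8,\,2^{j/6}/32\}$, which tends to infinity with $j$. This proves (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii) take $\nu=f\gamma/(2\|f\|_1)$ and $E=H$.

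\subsection{Mixtures of small balls}

Fix $r_0>0$ and, from now on, put $A=4/r_0^2$. A \emph{mixture} is a function obtained by integrating indicators of balls of radius at most $r_0$ against a positive measure on the centres and radii. By Fubini's theorem, an inequality between two finite measures on all such balls extends to the integrals of every mixture.

We use \eqref{eq:key} after a smoothing in the radius. For $n\ge1$, $t=An$ and a Borel function $w:\mathbb R^n\to[0,1]$, let
\[
\mathcal G_n[w](y)=\Big(\frac t{2\pi}\Big)^{n/2}\int_{\mathbb R^n}\int_0^{r_0}w(x)\mathbf 1_{B(x,r)}(y)\,tre^{-tr^2/2}\,dr\,dx .
\]
Let $\xi$ be a standard normal vector in $\mathbb R^n$ and $X=(y_1,\dots,y_n)+\xi/\sqrt t$. Integrating in $r$ gives
\begin{equation}\label{eq:mix}
\mathcal G_n[w](y)=e^{-tS_n(y)/2}\,\E_\xi[w(X)\zeta],\qquad
\zeta=\big(1-e^{-(4n-|\xi|^2-tS_n(y))/2}\big)_+ .
\end{equation}
Note that $0\le\zeta\le1$, and that $\zeta\to1$ in probability as $n\to\infty$ whenever $S_n(y)\to0$ in probability.

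Let $\mathcal C$ be the class of $[0,1]$--valued Lipschitz functions of finitely many coordinates. For $g\in\mathcal C$,
\begin{equation}\label{eq:g}
\sup_y\E_\xi|g(X)-g(y)|\to0\qquad(n\to\infty).
\end{equation}
For any finite Borel measure on $H$, each Borel indicator is an $L^1$ limit of functions in $\mathcal C$.

\subsection{Proof of (v)$\Rightarrow$(i) in Theorem~\ref{thm:sets}}

Suppose that (A-1) fails. Let $f\in L^p(\gamma)$, $1<p<\infty$, have nonnegative integral over every ball of radius at most $r_0$. It suffices to show $\int fg\,d\gamma\ge0$ for each $g\in\mathcal C$. Fix an integer $q>p/(p-1)$ and put $C=qA^2/2$.

For $n=2^j$ and $t=An$, define
\[
c_j=\int e^{-tS_n/2}\,d\gamma,\qquad L_j=e^{-tS_n/2}/c_j,\qquad G_j=\mathcal G_n[g]/c_j .
\]
Under the probability $L_j\gamma$, the mean of $S_n$ is at most $\tau_1(n)$. So \eqref{eq:mix} and \eqref{eq:g} give
\begin{equation}\label{eq:GL}
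0\le G_j\le L_j,\qquad\|G_j-gL_j\|_1\to0 .
\end{equation}
We shall find convex combinations of the $L_j$ that are close to $1$.

By induction, $\prod_a(1+z_a)\le(1+\sum_az_a)\exp(\sum_{a<b}z_az_b)$ for nonnegative $z_a$. Integrating coordinate by coordinate, we deduce that for $j_1\le\dots\le j_s$,
\begin{equation}\label{eq:corr}
\int\prod_{a\le s}L_{j_a}\,d\gamma\le\exp\Big\{\frac{A^2}2\sum_{a<b}2^{j_a-j_b}\alpha_{j_b}\Big\}.
\end{equation}

Fix $j_0$ and put $w_j=e^{-C\alpha_j}$. Call $j\ge j_0$ \emph{good} if $\alpha_j-j\le\alpha_i-i$ for all $i\in[j_0,j]$. For any $j\ge j_0$, a minimizer $i$ of $\alpha_i-i$ on $[j_0,j]$ is good and satisfies $w_j\le w_ie^{-C(j-i)}$. Since $\sum_jw_j=\infty$, the sum over the good indices also diverges.

If $i\le j$ are good, then
\[
2^{i-j}\alpha_j\le2^{i-j}(\alpha_i+j-i)\le2^{-(j-i)/2}(\alpha_i+2).
\]
Hence, for good indices and $s\le q$, the exponent in \eqref{eq:corr} is at most
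\[
C\sum_{a<s}2^{-(j_{a+1}-j_a)/2}(\alpha_{j_a}+2).
\]
Using $e^{uz}\le1+ue^z$ for $0\le u\le1$, we arrive at
\begin{equation}\label{eq:chain}
\int\prod_{a\le s}w_{j_a}L_{j_a}\,d\gamma\le w_{j_s}\prod_{a<s}\big(w_{j_a}+e^{2C}2^{-(j_{a+1}-j_a)/2}\big).
\end{equation}

Take a finite set of good indices, let $W$ be the sum of their weights, and put $\bar L=W^{-1}\sum w_jL_j$ and $\bar G=W^{-1}\sum w_jG_j$. Sum \eqref{eq:chain} over $j_1$, then $j_2$, and so on. With $s=2$ and $s=q$ this gives
\[
\|\bar L-1\|_2^2\le\frac{8e^{2C}}W,\qquad\|\bar L\|_q^q\le q!\Big(1+\frac{4e^{2C}}W\Big)^{q-1}.
\]
Let $j_0\to\infty$, choosing the sets so that $W\to\infty$. By \eqref{eq:GL}, the mixtures $\bar G$ converge to $g$ in $L^1$ and stay bounded in $L^q$. They therefore converge in $L^{p/(p-1)}$, and $\int fg\,d\gamma=\lim\int f\bar G\,d\gamma\ge0$. Theorem~\ref{thm:sets} is proved.

\subsection{Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{thm:L1}}

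Suppose that (A-2) fails. Given $g\in\mathcal C$ and $0<\eta<1$, we construct a mixture $G$ with
\begin{equation}\label{eq:pack}
G\le e^\eta(g+\eta)+\eta\ \text{ everywhere on }H,\qquad\int G\,d\gamma\ge\int g\,d\gamma-3\eta .
\end{equation}
This suffices. If a finite measure $\nu$ dominates $\gamma$ on balls of radius at most $r_0$, then $\int G\,d\nu\ge\int G\,d\gamma$. Letting $\eta\to0$ gives $\int g\,d\nu\ge\int g\,d\gamma$ for all $g\in\mathcal C$, so $\nu\ge\gamma$.

\paragraph{Step 1: choice of dimensions.}
The series $\sum_me^{-A\kappa_m^*}$ diverges. It still diverges if we keep only those $m$ with $\kappa_m^*\le m$ that lie in a suitable residue class modulo $4$. For each such $m$, let $j$ attain the minimum defining $\kappa^*_m$, and put $n=2^{j+1}$. Then $n\tau_1(n)\le2\kappa_m^*$. Since $\lambda_n\le2^{-j}\tau_1(2^j)$, also $n^2\tau_2(n)\le8(\kappa_m^*)^2/n$.

List these dimensions as $n_1<n_2<\dots$, and write $t_i=An_i$, $T_i=\tau_1(n_i)$ and $w_i=e^{-t_iT_i/2}$. Then
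\begin{equation}\label{eq:seq}
n_{i+1}\ge n_i^4,\qquad n_iT_i\le2\log_2n_i,\qquad\sum_in_i^2\tau_2(n_i)<\infty,\qquad\sum_iw_i=\infty .
\end{equation}
Discarding initial terms preserves \eqref{eq:seq}. Below, $n_1$ is taken large in this way, depending on $\gamma$, $A$, $g$ and $\eta$.

For $i<j$ and $x\in\mathbb R^{n_j}$, let
\[
R_{ij}(x)=\sum_{n_i<k\le n_j}\big(x_k^2-t_j^{-1}\big),\qquad
\chi_j(x)=\mathbf 1\{R_{ij}(x)\ge T_i-\eta/t_i\text{ for all }i<j\}.
\]
Define
\[
F_j=\mathcal G_{n_j}[g\chi_j],\qquad W=\sum_{j\le N}w_j,\qquad G=\frac1W\sum_{j\le N}F_j ,
\]
where $N$ is chosen so that $W\ge2/\eta$. We write $X_j,\zeta_j$ for the variables in \eqref{eq:mix} with $n=n_j$.

\paragraph{Step 2: the upper bound.}
Fix $y\in H$, and call $i$ \emph{deficient} if $S_{n_i}(y)<T_i-2\eta/t_i$. If $j$ is not deficient, then \eqref{eq:mix} and \eqref{eq:g} give $F_j(y)\le w_je^\eta(g(y)+\eta)$.

Suppose that there is a deficient index, and let $i$ be the first. Trivially $F_i(y)\le1$. For $j>i$, the variable $t_iR_{ij}(X_j)$ has mean at most $t_iT_i-2\eta$ and variance at most
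\[
t_i^2\Big(\frac{2n_j}{t_j^2}+\frac{4T_i}{t_j}\Big)=(2+4AT_i)\frac{n_i^2}{n_j}\le3n_j^{-1/2}.
\]
By Chebyshev's inequality, $F_j(y)\le\E_\xi\chi_j(X_j)\le3\eta^{-2}n_j^{-1/2}$. For $n_1$ large these bounds sum to at most $1$. In all cases $G(y)\le e^\eta(g(y)+\eta)+2/W$, which is the first half of \eqref{eq:pack}.

\paragraph{Step 3: the lower bound.}
Now let $y$ have law $\gamma$, independently of $\xi$. The variable $t_iR_{ij}(X_j)$ has mean $t_iT_i-t_iT_j$, which is at least $t_iT_i-\eta/2$ for $n_1$ large, by \eqref{eq:seq}. Its variance is
\[
2t_i^2\sum_{n_i<k\le n_j}(\lambda_k+t_j^{-1})^2\le4A^2n_i^2\tau_2(n_i)+4n_i^{-2}.
\]
The right-hand side is summable in $i$. Chebyshev's inequality and a union bound show that the probability of $\chi_j(X_j)=0$ is arbitrarily small, uniformly in $j$, once $n_1$ is large.

Moreover $\zeta_j\to1$ in probability, and the centred variable $t_j(S_{n_j}(y)-T_j)$ has variance $2A^2n_j^2\tau_2(n_j)\to0$. So for $n_1$ large and every $j$,
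\[
e^{-t_jS_{n_j}(y)/2}\,\chi_j(X_j)\,\zeta_j\ge(1-\eta)w_j
\]
with probability at least $1-\eta$. By \eqref{eq:mix} and \eqref{eq:g}, $\int F_j\,d\gamma\ge w_j(\int g\,d\gamma-3\eta)$. Summing over $j\le N$ gives the second half of \eqref{eq:pack}. Theorem~\ref{thm:L1} is proved.

\end{document}
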